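\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ad}{ad}

\newcommand{\balpha}{{\boldsymbol\alpha}}
\newcommand{\bnu}{{\boldsymbol\nu}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cEnd}{\mathcal{E}nd}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\spl}{\mathrm{spl}}
\newcommand{\Fr}{\mathrm{Fr}}

\newtheorem{theorem}{Theorem}[section]
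\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Ramified connections via reduction of structure group]
{Moduli space of parabolic connections of generic ramified type
via reduction of structure group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14D20, 53D30, 14H60, 34M56}

\begin{abstract}
We give a short proof of M.~Inaba's theorem on the moduli space of irregular
singular parabolic connections of generic ramified type.
For an arbitrary exponent, we show that the moduli space is a smooth
quasi-projective scheme, compute its dimension and prove that its canonical
$2$-form is closed.
The form is symplectic exactly when the exponent is generic.
No deformation to regular singular or unramified connections is used.
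\end{abstract}

\maketitle

\section*{Introduction}

Fix a smooth complex projective curve $C$ of genus $g$ and an effective divisor
$D$ on it. We are concerned with the moduli of vector bundles $E$ of rank $r$
equipped with a connection $\nabla\colon E\to E\otimes\Omega^1_C(D)$.
Let $z$ be a local parameter at a point of multiplicity $m$ in $D$ and let $w$
be an $e$-th root of $z$. For a polynomial $f(w)=c_0+c_1w+\cdots$, the operator
$d+f(w)\,dz/z^m$ on $\CC[[w]]$ is a formal connection of rank $e$ over
$\CC[[z]]$, and $f(w)\,dz/z^m$ is called its exponent.
Roughly speaking, a parabolic connection of generic ramified type is a
connection whose polar parts are filtered, with graded pieces modeled on these
formal connections. The exponents are called generic if $c_1\neq0$ for every
piece with $e\geq2$.

For simple poles, the algebraic moduli theory is due to N.~Nitsure
\cite{Nitsure} and, with parabolic structures, to M.~Inaba, K.~Iwasaki and
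M.-H.~Saito \cite{IIS}, \cite{Inaba-1}.
Unramified irregular singularities were treated by P.~Boalch \cite{Boalch} on the
trivial bundle over $\mathbb{P}^1$, and on arbitrary curves by O.~Biquard and
P.~Boalch \cite{Biquard-Boalch} and by Inaba and Saito \cite{Inaba-Saito}.
C.~L.~Bremer and D.~S.~Sage \cite{Bremer-Sage} extended the construction of
\cite{Boalch} to ramified singularities.

The ramified case on an arbitrary curve is the subject of Inaba's paper
\cite{Inaba-2}. Its main result has three parts.
The stable parabolic connections of generic ramified type have a coarse moduli
scheme, quasi-projective over the space of all exponents.
This scheme is smooth over that space, of relative dimension
$2r^2(g-1)+2+(r^2-r)\deg D$.
Its fiber over a generic exponent is symplectic.
The last two parts hold for the larger moduli space of simple connections.

In \cite{Inaba-2}, the existence is deduced from that of the moduli space of
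parabolic $\Lambda^1_D$-triples of \cite{IIS}, and the smoothness is proved by
lifting all the local data relative to the determinant.
For the symplectic form, a second moduli problem over a two dimensional base is
introduced, whose other fibers parametrize regular singular or unramified
connections. The closedness and the non-degeneracy are then imported from
\cite{Inaba-1} and \cite{Inaba-Saito}.
Later Inaba \cite{Inaba-3} obtained the non-degeneracy directly, in a more
special setting, by means of factorized ramified structures.
Recently Inaba and A.~Komyo \cite{Inaba-Komyo} treated $\lambda$-connections by a
factorization method, for generic exponents with distinct leading terms.
Both papers still prove the closedness by unfolding the singularities.

In this paper we prove all three parts, in the generality of \cite{Inaba-2},
without triples, factorizations or unfoldings, and without any earlier result on
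moduli of connections.
A ramified structure has no local moduli (Lemma~\ref{lem:standard}), so it is a
reduction of the structure group of $E|_D$.
All that we need to know about it is contained in two matrix algebras
$\fh\subset\fp$ (Proposition~\ref{prop:local}).
We construct the moduli space in Theorem~\ref{thm:existence} as a single
geometric quotient.
On a covering of $C$ by two affine open sets, a deformation is a solution of one
matrix equation, and the smoothness in Theorem~\ref{thm:smooth} comes down to the
residue theorem.
In Theorem~\ref{thm:symplectic}, the closedness follows by differentiating the
same equation. The non-degeneracy follows from the fact that, for $c_1\neq0$,
the variable $w$ is a polynomial in $f(w)$ modulo any power of $w$.
The appendix shows that the genericity is also necessary.

The individual tools are known ones.
The tangent complex, its dual and the $2$-form are taken from \cite{Inaba-2},
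and the basis in Lemma~\ref{lem:standard} occurs there in the proofs of
Propositions 1.3 and 3.1.
Viewing the polar part as a point of a coadjoint orbit is the idea of
\cite{Boalch} and, for parahoric subgroups, of \cite{Bremer-Sage}.
Section~\ref{sec:construction} adapts the methods of \cite{Simpson},
\cite{Maruyama-Yokogawa} and \cite{IIS}, including the Le~Potier--Simpson
estimate.
Testing an obstruction by its trace goes back to S.~Mukai \cite{Mukai}, and
comparing the tangent complex with its Serre dual to F.~Bottacin \cite{Bottacin}
and E.~Markman \cite{Markman}.
The closedness rests on the cocycle identity for loop algebras
\cite[\S4.2]{Pressley-Segal}. Related residue and loop group descriptions of
symplectic forms on spaces of connections are found in \cite{Krichever},
\cite{Fedorov} and \cite{BIKMS}.

\section{Local data of a ramified connection and its matrix description}
\label{sec:local}

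Let $m$ and $e$ be positive integers, with $e=1$ if $m=1$.
Let $w^e=z$ and $\kappa=(m-1)e$. For a noetherian $\CC$-scheme $S$ we put
\[
 \cO_m=\cO_S[z]/(z^m),\qquad \Lambda=\cO_S[w]/(w^{\kappa+1}).
\]
An \emph{exponent} is a form $\nu=f(w)\,dz/z^m$ with
$f(w)=\sum_{l=0}^{\kappa}c_lw^l$ and $c_l\in\cO(S)$.

\begin{definition}\label{def:ramified}
A \emph{ramified structure} on a locally free $\cO_m$-module $W$ of rank $e$
consists of
\begin{itemize}
\item[(a)] submodules $W=V_0\supset V_1\supset\cdots\supset V_e=zW$ such that
each $V_k/V_{k+1}$ is a line bundle on $S$,
\item[(b)] invertible $\Lambda$-modules $L_k$ and $\cO_m$-linear surjections
$\pi_k\colon V_k\to L_k$ for $0\leq k<e$,
\item[(c)] $\Lambda$-linear maps $\phi_k\colon L_k\to L_{k-1}$ for $1\leq k<e$
and $\phi_e\colon L_0\to L_{e-1}$, with $\phi_k\pi_k=\pi_{k-1}|_{V_k}$ and
$\phi_e\pi_0(v)=\pi_{e-1}(zv)$ for $v\in W$,
\end{itemize}
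subject to the condition that
\begin{itemize}
\item[(d)] there are $\Lambda$-isomorphisms $\psi_k\colon L_k\to L_{k-1}$ for
$1\leq k<e$ with $\phi_k=w\psi_k$ and
$\psi_1\cdots\psi_{e-1}\phi_e=w\cdot\mathrm{id}_{L_0}$.
\end{itemize}
An endomorphism $B$ of $W$ \emph{has the exponent} $\nu$ if $B(V_k)\subset V_k$
and $\pi_kB=\big(f(w)+\frac{k}{e}z^{m-1}\big)\pi_k$ on $V_k$ for $0\leq k<e$.
\end{definition}

\begin{remark}
This is Definition 1.2 of \cite{Inaba-2}, in the relative form given in
Definition 2.3 (a)--(d) there. We have only trivialized $(w)/(w^{\kappa+2})$ and
$(z)/(z^{m+1})$ by $w$ and $z$, restricted $\pi_k$ from $V_k\otimes\Lambda$ to
$V_k$, and written the polar part as $B\,dz/z^m$.
An isomorphism of ramified structures is an isomorphism of $\cO_m$-modules which
respects the $V_k$ and induces $\Lambda$-isomorphisms of the $L_k$.
By (c), it is automatically compatible with the $\phi_k$.
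\end{remark}

The \emph{standard} ramified structure is given by
\[
 W=\cO_S[w]/(w^{me}),\quad V_k=w^kW,\quad L_k=\Lambda,\quad
 \pi_k(w^kv)=v\bmod w^{\kappa+1},\quad \phi_k=w.
\]
Here $\pi_k$ is well defined because $k+\kappa+1\leq me$.

\begin{lemma}\label{lem:standard}
Zariski locally on $S$, every ramified structure is isomorphic to the standard
one.
\end{lemma}

\begin{proof}
Choose a local generator of $L_0$ and transport it by the $\psi_k^{-1}$.
This identifies each $L_k$ with $\Lambda$, and by (d) all of
$\phi_1,\ldots,\phi_e$ become multiplication by $w$.
Choose $b_k\in V_k$ with $\pi_k(b_k)=1$.
By (c) we have $\pi_k(V_{k+1})\subset w\Lambda$. So $\pi_k$ induces a surjection
of line bundles $V_k/V_{k+1}\to\Lambda/w\Lambda$, which must be bijective, and
$b_k$ generates $V_k/V_{k+1}$.
Hence $b_0,\ldots,b_{e-1}$ is a basis of $W$, and $V_k$ is generated by
$b_k,\ldots,b_{e-1},zb_0,\ldots,zb_{k-1}$.
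Repeated use of (c) gives $\pi_k(b_l)=w^{l-k}$ for $l\geq k$ and
$\pi_k(zb_l)=w^{e+l-k}$.
Thus $w^k\mapsto b_k$ is the required isomorphism.
\end{proof}

Now fix a partition $r=r_0+\cdots+r_{s-1}$ into positive integers, with all
$r_j=1$ if $m=1$.
A \emph{parabolic ramified structure} on a locally free $\cO_m$-module
$\overline{E}$ of rank $r$ is a filtration
$\overline{E}=l_0\supset\cdots\supset l_s=0$ with $l_j/l_{j+1}$ locally free of
rank $r_j$, together with a ramified structure on each $l_j/l_{j+1}$.
An endomorphism has the exponent $\nu=(\nu_j)$ if it preserves the filtration and
has the exponent $\nu_j$ on $l_j/l_{j+1}$.
We add the index $j$ to the notation for the $j$-th piece, and omit it when only
one piece is discussed.

The filtration splits locally. So, by Lemma~\ref{lem:standard}, every such
structure is locally isomorphic to the \emph{standard} one, where
$\overline{E}=\bigoplus_jW_j$ with standard blocks $W_j$ and
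$l_j=\bigoplus_{j'\geq j}W_{j'}$.
For the standard structure over $\CC$, we put $\fg=\End_{\CC[z]}(\overline{E})$
and
\begin{align*}
 \fp&=\{u\in\fg\mid \text{$u$ preserves all $l_j$ and all
      $V_{j,k}\subset l_j/l_{j+1}$}\},\\
 \fh&=\{u\in\fp\mid \text{$u$ commutes with $w_j$ on every $L_{j,k}$}\},\\
 \fn&=\{u\in\fp\mid \text{$u$ is zero on every $L_{j,k}$}\}.
\end{align*}
The algebra $\fp$ does act on each $L_k$: being $z$-linear, its elements preserve
$w^lW$ for all $l\geq0$, in particular $\ker\pi_k=w^{k+\kappa+1}W$.
The conditions are linear, so over $S$ they define $\fp\otimes\cO_S$,
$\fh\otimes\cO_S$ and $\fn\otimes\cO_S$.
The automorphism group scheme of the standard structure is therefore the unit
group $\fh^\times$.
We equip $\fg$ with the non-degenerate invariant form
$\langle u,v\rangle=\res_{z=0}\Tr(uv)\,dz/z^m$.

Let $B_\nu$ be the block diagonal endomorphism given on each block by
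\[
 B_\nu(w^l)=\Big(f(w)+\frac{l}{e}z^{m-1}\Big)w^l\qquad(l\geq0).
\]
It has the exponent $\nu$, because $z^{m-1}w=0$ in $\Lambda$.
Hence the endomorphisms with the exponent $\nu$ are exactly the sections of
$B_\nu+\fn\otimes\cO_S$. Taking the trace, we get
\begin{equation}\label{eq:trace}
 \langle B_\nu,1\rangle=\sum_j\Big(r_jc_{j,\kappa_j}+\frac{r_j-1}{2}\Big).
\end{equation}

\begin{proposition}\label{prop:local}
Let $B\in\fg$ have the exponent $\nu$.
\begin{enumerate}
\item $\fn=\fp^\perp$ and $\codim\fp+\codim\fh=m(r^2-r)$, the codimensions being
taken in $\fg$.
\item $[B,\fh]\subset\fp^\perp$ and $[B,\fp]\subset\fh^\perp$.
\item If $c_{j,1}\neq0$ whenever $r_j\geq2$, then
$\ad B\colon\fp/\fh\to\fh^\perp/\fp^\perp$ is injective.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) In the basis $(w_j^k)_{0\leq k<r_j}$, the algebra $\fp$ consists of the block
lower triangular matrices whose diagonal blocks are lower triangular modulo $z$.
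For $u\in\fp$ and a given block, put $u_k=\pi_k(u(w^k))\in\Lambda$ for
$0\leq k<e$. These elements can be prescribed arbitrarily, and they vanish for
all blocks if and only if $u\in\fn$.
So $\fn$ consists of the block lower triangular matrices whose diagonal blocks
are $z^{m-1}$ times a strictly lower triangular matrix.
Comparing entries, we see that $\fn=\fp^\perp$.
With $u_e=u_0$ we have $[u,w]_k=w(u_{k+1}-u_k)$. Hence
\begin{equation}\label{eq:h}
 u\in\fh\iff wu_0=wu_1=\cdots=wu_{e-1}\ \text{ for each block}.
\end{equation}
These are $(e-1)\kappa$ independent conditions for each block. Thus
\[
 \codim\fp=m\sum_{j<j'}r_jr_{j'}+\sum_j\frac{r_j(r_j-1)}{2},\qquad
 \dim\fp/\fh=(m-1)\sum_jr_j(r_j-1),
\]
and $2\codim\fp+\dim\fp/\fh=m(r^2-r)$.

(2) On $L_k$, the endomorphism $B$ is multiplication by an element of $\Lambda$.
So $[B,\fh]\subset\fn$. The second inclusion follows from
$\langle[B,u],u'\rangle=-\langle u,[B,u']\rangle$.

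(3) If $u\in\fp$ and $[B,u]\in\fn$, then $u$ commutes with $B$ on each $L_k$.
If $e\geq2$, then $\kappa\geq2$, so $B$ acts on $L_k$ by an element congruent to
$c_0+c_1w$ modulo $w^2$. Since $c_1\neq0$, this element generates the
$\CC$-algebra $\Lambda$, and $u$ commutes with $w$ on $L_k$.
If $e=1$, this is trivially true because $w=z$. Hence $u\in\fh$.
\end{proof}

\section{Definition of the moduli space and its construction as a quotient}
\label{sec:construction}

Write $D=\sum_{i=1}^nm_it_i$ and choose a local parameter $z_i$ at $t_i$.
We trivialize $\Omega^1_C(D)|_D$ by the forms $dz_i/z_i^{m_i}$, so that the polar
part $\nabla|_D$ of a connection is an $\cO_D$-linear endomorphism of $E|_D$.
Fix a rank $r>0$, a degree $a$ and partitions $r=\sum_{j=0}^{s_i-1}r^{(i)}_j$,
with $r^{(i)}_j=1$ if $m_i=1$.
From now on, $\fg$, $\fp$, $\fh$ and $\langle\ ,\ \rangle$ denote the direct sums
over $i$ of the objects of Section~\ref{sec:local}, and similarly for $B_\bnu$.
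Let $N$ be the affine space of the exponents $\bnu=(\nu^{(i)}_j)$ satisfying
\begin{equation}\label{eq:fuchs}
 a+\langle B_\bnu,1\rangle=0.
\end{equation}
By \eqref{eq:trace}, this is the space $N((r^{(i)}_j),a)$ of \cite{Inaba-2}.
We also fix rational weights $0<\alpha^{(i)}_1<\cdots<\alpha^{(i)}_{s_i}<1$.

\begin{definition}[{\cite[Definitions 2.1--2.3 and 4.1]{Inaba-2}}]
\label{def:moduli}
Let $S$ be a noetherian scheme and $\bnu\in N(S)$.
A \emph{family of parabolic connections of generic ramified type} over $S$ is a
triple $(E,\nabla,\cV)$, where
\begin{itemize}
\item[(i)] $E$ is a vector bundle on $C\times S$ of rank $r$ and relative
degree $a$,
\item[(ii)] $\nabla\colon E\to E\otimes\Omega^1_C(D)$ is a connection relative
to $S$,
\item[(iii)] $\cV$ is a parabolic ramified structure on each
$E|_{m_it_i\times S}$, with filtration $(l^{(i)}_j)$, for which
$\nabla|_{m_it_i\times S}$ has the exponent $(\nu^{(i)}_j)_j$.
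\end{itemize}
A triple over an algebraically closed field is \emph{simple} if the endomorphisms
of $(E,\nabla)$ preserving all $l^{(i)}_j$ are scalars.
A subsheaf $F\subset E$ is \emph{invariant} if
$\nabla F\subset F\otimes\Omega^1_C(D)$.
The triple is \emph{$\balpha$-stable} if the number
\[
 \frac{1}{\rank F}\Big(\deg F+\sum_{i=1}^n\sum_{j=1}^{s_i}\alpha^{(i)}_j
 \length\frac{F|_{m_it_i}\cap l^{(i)}_{j-1}}{F|_{m_it_i}\cap l^{(i)}_j}\Big)
\]
is strictly smaller for each invariant subbundle $0\neq F\subsetneq E$ than for
$E$.
We denote by $\cM^{\spl}$ (resp.\ $\cM^\balpha$) the functor of families with
simple (resp.\ $\balpha$-stable) geometric fibers, up to isomorphism and up to
tensoring with line bundles on $S$.
\end{definition}

\begin{theorem}\label{thm:existence}
The \'etale sheafification of $\cM^{\spl}$ is an algebraic space $M^{\spl}$
locally of finite type over $N$.
That of $\cM^\balpha$ is an open subspace $M^\balpha\subset M^{\spl}$, which is a
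quasi-projective scheme over $N$.
In particular, $M^\balpha$ is a relative coarse moduli scheme for $\cM^\balpha$.
\end{theorem}

Besides Quot and Hom schemes, we use three general facts on quotients over $\CC$.
For points, ``stable'' means properly stable in the sense of \cite{GIT}.
\begin{itemize}
\item[(Q1)] The quotient sheaf of a scheme of finite type by a free action of a
linear algebraic group is an algebraic space of finite type
\cite[Corollary 6.3]{Artin}.
\item[(Q2)] Let $V$, $Y$ be finite dimensional vector spaces. Finitely many
quotient maps $\Phi_i$ of $V\otimes Y$ define a point in a product of
Grassmannians, which we polarize with rational weights $\sigma_i>0$.
Put $\Theta(V')=\sum_i\sigma_i\dim\Phi_i(V'\otimes Y)$.
The point is $SL(V)$-stable if $\Theta(V')/\dim V'>\Theta(V)/\dim V$ for all
subspaces $0\neq V'\subsetneq V$. This is the Hilbert--Mumford criterion in the
form \cite[Theorem $2.2'$]{Hu}.
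\item[(Q3)] Let $PGL(V)$ act with trivial stabilizers on a quasi-projective
scheme $R$ carrying an ample $SL(V)$-linearized line bundle. Suppose that $R$
maps equivariantly to the stable locus of a polarized projective $SL(V)$-scheme.
Then all points of $R$ are stable for a suitable linearization
\cite[Proposition 2.18]{GIT}. Hence $R$ is a principal $PGL(V)$-bundle over a
quasi-projective scheme (\cite[Theorem 1.10]{GIT},
\cite[Corollary 4.2.13]{Huybrechts-Lehn}).
\end{itemize}

We first rewrite the stability as in \cite{Maruyama-Yokogawa}.
For $0\leq\tau\leq1$, let $E_\tau\subset E$ be the sheaf of sections whose
restriction to each $m_it_i$ lies in $l^{(i)}_j$, where $j$ is the number of
weights at $t_i$ not exceeding $\tau$.
Then $E(-D)\subset E_\tau$, and $E_\tau=E$ for small $\tau$.
For a subsheaf $F\subset E$ we put
\[
 \deg_\balpha F=\int_0^1\deg(F\cap E_\tau)\,d\tau .
\]
It lies between $\deg F(-D)$ and $\deg F$, and $\mu=(\deg_\balpha E)/r$ depends
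only on the fixed numerical data.
For a subbundle $F$, the number in Definition~\ref{def:moduli} equals
$\deg_\balpha F/\rank F+\deg D$.
Saturation preserves invariance and does not decrease $\deg_\balpha$.
So stability means that $\deg_\balpha F<\mu\rank F$ for all invariant subsheaves
$F$ with $0<\rank F<r$.

\begin{lemma}\label{lem:stable}
A stable triple is simple, and the slopes of the subsheaves of its bundle are at
most $\mu^+=\mu+\deg D+r\,|\deg\Omega^1_C(D)|$.
Stability and simplicity are open conditions in families.
\end{lemma}

\begin{proof}
Suppose that a stable $(E,\nabla)$ has a non-scalar endomorphism $u$ preserving
the $l^{(i)}_j$. After subtracting an eigenvalue, $\ker u$ and $\im u$ are
invariant and have ranks strictly between $0$ and $r$.
From $u(E_\tau)\subset\im u\cap E_\tau$ we get the contradiction
$r\mu\leq\deg_\balpha\ker u+\deg_\balpha\im u<r\mu$.

Let $F_1\subset F_2\subset\cdots\subset E$ be the Harder--Narasimhan filtration,
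with successive slopes $\mu_1>\mu_2>\cdots$, and let $F_h$ be its first invariant
member. Then $\mu_h\leq\deg F_h/\rank F_h\leq\mu+\deg D$.
For $i<h$, the connection induces a non-zero $\cO_C$-linear map
$F_i\to(E/F_i)\otimes\Omega^1_C(D)$, so that
$\mu_i\leq\mu_{i+1}+\deg\Omega^1_C(D)$. Hence $\mu_1\leq\mu^+$.

In a family over $S$, the degrees of subsheaves of the fibers are bounded above,
and a destabilizing subsheaf $F$ has $\deg F\geq\mu\rank F$.
So the destabilizing subsheaves lie in finitely many relative Quot schemes.
They form closed subsets there, because invariance is a closed condition and
$\deg(F\cap E_\tau)$ is upper semicontinuous.
By properness, the image in $S$ is closed.
Simplicity is open because the dimension of the space of endomorphisms is upper
semicontinuous.
\end{proof}

Fix a point $p\in C$ outside $D$. For an integer $q$, write $F(q)=F(qp)$ and
$P=\mu+q+1-g$.
A non-zero subspace $V'\subset H^0(E(q))$ generically spans a subbundle
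$F\subset E$. We put
\[
 \iota(V')=\int_0^1\dim\big(V'\cap H^0(E_\tau(q))\big)\,d\tau,\qquad
 \rho(V')=\begin{cases}\rank F&\text{if $F$ is invariant,}\\
 \rank F+1&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:estimate}
For all sufficiently large $q$, the inequality $\iota(V')<\rho(V')P$ holds for
every stable triple and every subspace $0\neq V'\subsetneq H^0(E(q))$.
\end{lemma}

\begin{proof}
Put $\beta=\mu^+-\mu+g\geq0$ and $\mu^-=\mu-g-r\beta-1$.
Take $q$ so large that $P\geq r\beta+1$ and $\mu^-+q-\deg D\geq2g-2$.
Let $r'=\rank F$, and note that $\iota(V')\leq h^0(F(q))$.
A semistable bundle of slope $\lambda$ has $h^0\leq\rank\cdot\max(\lambda+1,0)$,
as one sees by twisting down at $p$ until the slope is negative.
We apply this to the Harder--Narasimhan quotients of $F(q)$, using
$\mu^++q+1=P+\beta$.

If $F$ is not invariant, then $h^0(F(q))\leq r'(P+\beta)<(r'+1)P$.
If the least Harder--Narasimhan slope of $F$ is at most $\mu^-$, then
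\[
 h^0(F(q))\leq(r'-1)(P+\beta)+(P-r\beta-1)<r'P.
\]
In the remaining case, $F$ is invariant and $H^1(F(q)(-D))=0$.
Then $H^1((F\cap E_\tau)(q))=0$ for all $\tau$, and
\[
 \iota(V')\leq\int_0^1h^0\big((F\cap E_\tau)(q)\big)\,d\tau
 =\deg_\balpha F+r'(q+1-g)\leq r'P.
\]
If $F\neq E$, the last inequality is strict.
If $F=E$, the first one is strict, since $E_\tau=E$ for small $\tau$ and
$V'\neq H^0(E(q))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Put $G=\fg^\times$ and $H=\fh^\times$.
For a bundle $E$ on $C\times S$, the frames of $E|_{D\times S}$ form a principal
$G$-bundle $\Fr\to S$. Given $\cV$, we call a frame \emph{adapted} if it carries
the standard structure to $\cV$.
By Section~\ref{sec:local}, the adapted frames form an $H$-reduction of $\Fr$,
that is, a section of $\Fr/H$, and this section determines $\cV$.
Conversely, any section of $\Fr/H$ lifts \'etale locally to a frame, and so
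locally comes from a structure $\cV$.
After sheafification we may therefore replace $\cV$ by a section of $\Fr/H$.

For large $q$, let $V$ be a vector space of dimension $a+r(q+1-g)$.
Let $Q$ be the open subscheme of the Quot scheme consisting of the locally free
quotients $V\otimes\cO_C(-q)\to E$ of rank $r$ and degree $a$ for which
$V\to H^0(E(q))$ is bijective.
Connections on the universal bundle are the splittings of its first jet sequence,
pushed out along $\Omega^1_C\subset\Omega^1_C(D)$. So they are parametrized by a
scheme $Q'$ which is affine and of finite type over $Q$.
Form $\Fr$ over $Q'\times N$. The condition that the matrix of $\nabla|_D$ lie in
$B_\bnu+\fp^\perp$ is closed and $H$-invariant, so it defines a closed subscheme
$R_q\subset\Fr/H$.
By Chevalley's theorem, $G/H$ embeds equivariantly in a projective space, and
hence $\Fr/H$ embeds in a projective bundle over $Q'\times N$.
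All these constructions are $GL(V)$-equivariant. Thus $R_q$ is quasi-projective
and has an ample $SL(V)$-linearized line bundle.

The scalars act trivially on $R_q$, and the stabilizer of a point in $GL(V)$ is
the automorphism group of the corresponding triple. So $PGL(V)$ acts freely on
the open subscheme $R_q^{\spl}$ of simple triples.
A family for which $E(q)$ is fiberwise globally generated with vanishing $H^1$
comes locally from a map to $R_q$, unique up to $GL(V)$.
Hence $R_q^{\spl}/PGL(V)$ is the sheafification of the open subfunctor of such
families in $\cM^{\spl}$.
These quotients are algebraic spaces by (Q1), and $M^{\spl}$ is their increasing
union.

By Lemma~\ref{lem:stable}, we can fix $q$ as in Lemma~\ref{lem:estimate} such that
$E(q)$ is globally generated and $H^1(E(q)(-D))=0$ for all stable triples.
Then $M^\balpha=R/PGL(V)$, where $R\subset R_q^{\spl}$ is the open subscheme of
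stable triples. It remains to find a map as in (Q3); it need not be an embedding.
For $k\gg q$ put
\[
 Y=H^0\big(\cO_C(k-q)\big)\oplus H^0\big(T_C(-D)(k-q-1)\big).
\]
Each point of $R$ gives surjections
\[
 \Phi\colon V\otimes Y\longrightarrow H^0(E(k)),\quad
 v\otimes(\varphi,\partial)\mapsto\varphi v+\nabla_\partial v,
 \qquad\text{and}\qquad V\longrightarrow H^0(E/E_\tau).
\]
We regard the latter as quotients of $V\otimes Y$ through a fixed non-zero linear
form on $Y$. We take one of them for each of the intervals into which the
$\alpha^{(i)}_j$ divide $[0,1]$, with the length of the interval as its weight.
To $\Phi$ we give the weight $\sigma=rP/h^0(E(k))$.
This defines an equivariant morphism from $R$ to a polarized product of
Grassmannians, with
\[
 \Theta(V')=\dim V'+\sigma\dim\Phi(V'\otimes Y)-\iota(V').
\]
Since $\iota(V)=rP$, we have $\Theta(V)=\dim V$.

Both summands of $Y$ have dimension at least $k-k_0$, with $k_0$ independent of
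$k$. Given $0\neq V'\subsetneq V$, choose $v_1,\ldots,v_{r'}\in V'$ forming a
basis of $F$ at the generic point. If $F$ is not invariant, choose also
$v_0\in V'$ such that $\nabla v_0$ is not a rational section of
$F\otimes\Omega^1_C$.
The sections $\sum\varphi_iv_i$, together with the $\nabla_\partial v_0$ in the
second case, show that $\dim\Phi(V'\otimes Y)\geq\rho(V')(k-k_0)$. So
\[
 \Theta(V')-\dim V'\geq\rho(V')P\,\frac{r(k-k_0)}{rk+a+r(1-g)}-\iota(V').
\]
As $k\to\infty$, the right hand side tends to $\rho(V')P-\iota(V')$, which is
positive by Lemma~\ref{lem:estimate}.
Only finitely many pairs $(\rho(V'),\iota(V'))$ occur. Hence a single large $k$
gives $\Theta(V')>\dim V'$ for all points of $R$ and all $V'$.
The theorem now follows from (Q2) and (Q3).
\end{proof}

\section{Smoothness and dimension of the moduli space}\label{sec:smooth}

\begin{theorem}\label{thm:smooth}
The morphisms $M^{\spl}\to N$ and $M^\balpha\to N$ are smooth. Each non-empty
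fiber has pure dimension
\[
 2r^2(g-1)+2+\sum_{i=1}^n(r^2-r)m_i.
\]
\end{theorem}

Fix a simple triple $(E,\nabla,\cV)$ over $\CC$ and an adapted frame of $E|_D$,
and let $B\in\fg$ be the matrix of $\nabla|_D$. We put
\begin{align*}
 \cF^0&=\{u\in\cEnd(E)\mid u|_D\in\fh\},&
 \cF^1&=\{v\in\cEnd(E)\otimes\Omega^1_C(D)\mid v|_D\in\fp^\perp\},\\
 \cG^0&=\{u\in\cEnd(E)\mid u|_D\in\fp\},&
 \cG^1&=\{v\in\cEnd(E)\otimes\Omega^1_C(D)\mid v|_D\in\fh^\perp\}.
\end{align*}
The induced connection on $\cEnd(E)$, again denoted by $\nabla$, satisfies
$(\nabla u)|_D=[B,u|_D]$.
By Proposition~\ref{prop:local} (2), it makes $\cF^\bullet\subset\cG^\bullet$
into complexes; $\cF^\bullet$ is the complex of \cite[\S3]{Inaba-2}.
Since $\fp$ and $\fh$ are $\cO_D$-modules, the trace pairing identifies $\cF^1$
with $(\cG^0)^\vee\otimes\Omega^1_C$ and $\cG^1$ with
$(\cF^0)^\vee\otimes\Omega^1_C$. By simplicity,
\begin{equation}\label{eq:H0}
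 \HH^0(\cF^\bullet)=\HH^0(\cG^\bullet)=\CC\cdot\mathrm{id}.
\end{equation}

A vector bundle on $C$ is trivial near any finite set. So we can cover $C$ by
affine open sets $U_0$ and $U_1$, with $U_0\cap D=\emptyset$, and choose frames
of $E$ on both, the one on $U_1$ extending the adapted frame.
On $U_{01}=U_0\cap U_1$ we write endomorphisms in the frame of $U_1$.
For a regular $1$-form on $U_{01}$, let $\Res$ be the sum of its residues at the
points of $C\setminus U_0$.
It vanishes on exact forms, on forms regular on $U_1$ and, by the residue
theorem, on forms regular on $U_0$. It induces the isomorphism
$H^1(\Omega^1_C)\cong\CC$ of Serre duality.

For this covering, a \v{C}ech $1$-cochain of $\cF^\bullet$ is a triple
$(u,v_0,v_1)$ with $u\in\cF^0(U_{01})$ and $v_\alpha\in\cF^1(U_\alpha)$.
Its differential is the $2$-cochain $v_1-v_0-\nabla u\in\cF^1(U_{01})$.
The $1$-coboundaries are $(y_1-y_0,\nabla y_0,\nabla y_1)$ with
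$y_\alpha\in\cF^0(U_\alpha)$. The same applies to $\cG^\bullet$.
For $1$-cocycles $\zeta=(u,v_0,v_1)$ and $\zeta'=(u',v_0',v_1')$ we put
\begin{equation}\label{eq:omega}
 \omega(\zeta,\zeta')=\Res\Tr(v_0u'-uv_1').
\end{equation}
This is skew-symmetric, because
$\omega(\zeta,\zeta')+\omega(\zeta',\zeta)=-\Res d\Tr(uu')=0$.

\begin{lemma}\label{lem:duality}
The formula \eqref{eq:omega} defines a perfect pairing
$\HH^1(\cF^\bullet)\times\HH^1(\cG^\bullet)\to\CC$, and
$\Res\Tr\colon\HH^2(\cF^\bullet)\to\CC$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $\zeta$ be the coboundary of $(y_0,y_1)$ in one of the two complexes and
$\zeta'$ a cocycle of the other. Integration by parts gives
$\omega(\zeta,\zeta')=\Res\Tr(y_0v_0'-y_1v_1')$, which is zero because
$\Tr(y_\alpha v_\alpha')$ is regular on $U_\alpha$. So the pairing is well
defined.

Write $\nabla^i_\cF\colon H^i(\cF^0)\to H^i(\cF^1)$ for the induced maps, and
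likewise for $\cG$. Under Serre duality, the transpose of $\nabla^i_\cF$ is
$-\nabla^{1-i}_\cG$, again by integration by parts. There is an exact sequence
\[
 0\longrightarrow\coker\nabla^0_\cF\longrightarrow\HH^1(\cF^\bullet)
 \longrightarrow\ker\nabla^1_\cF\longrightarrow0,
\]
whose left term is represented by the cocycles with $u=0$, and a similar one for
$\cG$. By \eqref{eq:omega}, the two left terms are orthogonal, and each of them
is paired with the right term of the other sequence by Serre duality, up to sign.
Hence the pairing is perfect.
Finally, $\HH^2(\cF^\bullet)=\coker\nabla^1_\cF$ is dual to
$\ker\nabla^0_\cG=\CC\cdot\mathrm{id}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Let $A$ be an Artinian local $\CC$-algebra with maximal ideal $\mathfrak{m}$ and
residue field $\CC$, and let $\bnu\in N(A)$ deform the exponent of our triple.
Since the $U_\alpha$ are affine and $H$ is smooth, the two frames lift to any
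deformation over $A$, the one on $U_1$ remaining adapted along $D$.
So a deformation is given by a transition matrix $\gamma$ on $U_{01}$ and by
connection matrices $\Gamma_\alpha$ on $U_\alpha$, all with coefficients in $A$
and lifting the given ones, such that $\Gamma_1|_D\in B_\bnu+\fp^\perp\otimes A$
and
\begin{equation}\label{eq:gluing}
 \Gamma_1-\gamma^{-1}\Gamma_0\gamma-\gamma^{-1}d\gamma=0.
\end{equation}

Let $I\subset\mathfrak{m}$ be an ideal with $\mathfrak{m}I=0$, and suppose that a
deformation over $A/I$ is given.
Lift its matrices to $A$, keeping the affine linear condition on $\Gamma_1|_D$.
The left hand side of \eqref{eq:gluing} is then an element
$o\in\cF^1(U_{01})\otimes I$. The other lifts are
\begin{equation}\label{eq:lifts}
 \gamma(1+u),\qquad\Gamma_0+\gamma v_0\gamma^{-1},\qquad\Gamma_1+v_1
\end{equation}
for $1$-cochains $(u,v_0,v_1)$ of $\cF^\bullet\otimes I$, and they change $o$ by
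$v_1-v_0-\nabla u$.
By Lemma~\ref{lem:duality}, we can therefore achieve $o=0$ provided that
$\Res\Tr o=0$.
Now $\Res\Tr\Gamma_0=0$, and $\Res\Tr\Gamma_1=\langle B_\bnu,1\rangle=-a$ by
$1\in\fp$ and \eqref{eq:fuchs}.
Write $\det\gamma=\varphi_0\exp(\varphi)$ with $\varphi_0\in\cO(U_{01})^\times$
and $\varphi\in\cO(U_{01})\otimes\mathfrak{m}$.
Then $\Res\Tr(\gamma^{-1}d\gamma)=\Res(d\varphi_0/\varphi_0)$ is a complex number
as well. So $\Res\Tr o\in\CC\cap I=0$, and the smoothness is proved.

For $A=\CC[\epsilon]/(\epsilon^2)$ and a constant exponent, \eqref{eq:lifts}
identifies the solutions of \eqref{eq:gluing} with the $1$-cocycles of
$\cF^\bullet$. The admissible changes of frames are $1+\epsilon y_\alpha$ with
$y_\alpha\in\cF^0(U_\alpha)$, and they add the coboundary of $(y_0,y_1)$.
Hence the tangent space of the fiber is $\HH^1(\cF^\bullet)$.
By \eqref{eq:H0}, Lemma~\ref{lem:duality} and $\chi(\cF^1)=-\chi(\cG^0)$, its
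dimension is
\[
 2-\chi(\cF^0)-\chi(\cG^0)=2+2r^2(g-1)+\codim\fh+\codim\fp.
\]
We conclude by Proposition~\ref{prop:local} (1).
\end{proof}

\section{Symplectic form on the moduli space for a generic exponent}
\label{sec:symplectic}

Fix $\bnu\in N(\CC)$ and let $M^{\spl}_\bnu$ be the fiber over it.
The pairing of \cite[\S4]{Inaba-2} on the tangent space $\HH^1(\cF^\bullet)$ is
the cup product followed by the trace. For an affine covering of $C$, it sends
the classes of $(\{u_{\alpha\beta}\},\{v_\alpha\})$ and
$(\{u'_{\alpha\beta}\},\{v'_\alpha\})$ to
\[
 \big[\{\Tr(u_{\alpha\beta}u'_{\beta\delta})\},\
 \{\Tr(v_\alpha u'_{\alpha\beta}-u_{\alpha\beta}v'_\beta)\}\big]
 \in\HH^2(\Omega^\bullet_C)\cong\CC.
\]
The same expression pairs first order deformations of a family over any affine
base $S$. It takes values in $\HH^2(\Omega^\bullet_{C\times S/S})\cong\cO(S)$ and
commutes with base change, so it defines an algebraic bilinear form on the
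tangent bundle of $M^{\spl}_\bnu$.
For the ordered covering $(U_0,U_1)$ it reduces to \eqref{eq:omega}.
It is therefore a $2$-form, which we denote by $\omega$.

\begin{theorem}\label{thm:symplectic}
The $2$-form $\omega$ on $M^{\spl}_\bnu$ is closed for every $\bnu$.
It is non-degenerate if $c^{(i)}_{j,1}\neq0$ for all $i,j$ with $r^{(i)}_j\geq2$.
\end{theorem}

\begin{proof}
The closedness can be checked on the completed local ring
$\CC[[x_1,x_2,\ldots]]$ at each closed point.
We lift the frames of Section~\ref{sec:smooth} successively to the Artinian
quotients of this ring, and get a solution $\gamma,\Gamma_0,\Gamma_1$ of
\eqref{eq:gluing} in formal power series in the $x_i$.
We apply $\Res$, and the differential $d$ along $C$, coefficientwise.
Put $\partial_i=\partial/\partial x_i$ and $\xi_i=\gamma^{-1}\partial_i\gamma$,
so that
\begin{equation}\label{eq:MC}
 \partial_i\xi_j-\partial_j\xi_i=-[\xi_i,\xi_j].
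\end{equation}
By \eqref{eq:lifts}, the vector field $\partial_i$ corresponds to the cocycle with
\[
 u=\xi_i,\qquad v_1=\partial_i\Gamma_1,\qquad
 v_0=v_1-\nabla u=\partial_i\Gamma_1-d\xi_i-[\Gamma_1,\xi_i].
\]
Put $\theta_i=\Res\Tr(\Gamma_1\xi_i)$ and $\eta(\xi,\xi')=\Res\Tr(\xi\,d\xi')$.
The form $\eta$ is skew-symmetric. From \eqref{eq:omega} and \eqref{eq:MC} we get
\begin{align*}
 \omega(\partial_i,\partial_j)
 &=\Res\Tr\big((\partial_i\Gamma_1)\xi_j-(\partial_j\Gamma_1)\xi_i
   -\Gamma_1[\xi_i,\xi_j]\big)+\eta(\xi_i,\xi_j)\\
 &=\partial_i\theta_j-\partial_j\theta_i+\eta(\xi_i,\xi_j).
\end{align*}
In the sum over the cyclic permutations of $(i,j,k)$ the terms in $\theta$ cancel,
and
\begin{align*}
 \sum_{\mathrm{cyc}}\partial_i\,\omega(\partial_j,\partial_k)
 &=\sum_{\mathrm{cyc}}\eta(\partial_i\xi_j-\partial_j\xi_i,\xi_k)
 =-\sum_{\mathrm{cyc}}\Res\Tr\big([\xi_i,\xi_j]\,d\xi_k\big)\\
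 &=-\Res d\Tr\big([\xi_i,\xi_j]\xi_k\big)=0.
\end{align*}
Thus $\omega$ is closed.

By Lemma~\ref{lem:duality}, the radical of $\omega$ at a point is the kernel of
$\HH^1(\cF^\bullet)\to\HH^1(\cG^\bullet)$.
The quotient $\cG^\bullet/\cF^\bullet$ is the complex
$\ad B\colon\fp/\fh\to\fh^\perp/\fp^\perp$, supported on $D$.
In view of \eqref{eq:H0}, the long exact sequence of hypercohomology gives
\begin{equation}\label{eq:radical}
 \operatorname{rad}\omega\cong
 \ker\big(\ad B\colon\fp/\fh\longrightarrow\fh^\perp/\fp^\perp\big).
\end{equation}
Under the assumption on $\bnu$, this is zero by Proposition~\ref{prop:local} (3).
\end{proof}

Theorems \ref{thm:existence}, \ref{thm:smooth} and \ref{thm:symplectic} contain
Theorems 2.1, 3.1, 4.1 and Proposition 4.1 of \cite{Inaba-2}.
Together they yield the following.

\begin{corollary}
Suppose that $c^{(i)}_{j,1}\neq0$ whenever $r^{(i)}_j\geq2$.
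Then $M^\balpha_\bnu$ is a smooth quasi-projective scheme and $\omega$ is an
algebraic symplectic form on it. If it is non-empty, it has pure dimension
$2r^2(g-1)+2+(r^2-r)\deg D$.
\end{corollary}

\section*{Appendix}

We show that the assumption on $\bnu$ in Theorem~\ref{thm:symplectic} cannot be
weakened. Suppose that some block has $e\geq2$ and $c_1=0$.
Define $u\in\fp$ to be zero on the other blocks and by
\[
 u(1)=w^{\kappa-1},\qquad u(w)=\cdots=u(w^{e-1})=0
\]
on this one. Then $wu_0=w^\kappa\neq0=wu_1$, so $u\notin\fh$ by \eqref{eq:h}.
On each $L_k$ of this block, $u$ raises the $w$-adic order by at least
$\kappa-1$, while $B-c_0$ raises it by at least $2$.
Since $w^{\kappa+1}L_k=0$, both products of these two operators vanish on $L_k$,
and $[B,u]\in\fp^\perp$.
By \eqref{eq:radical}, the form $\omega$ is degenerate at every point of
$M^{\spl}_\bnu$.

\end{document}
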